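\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{note*}{Note}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Unknotting numbers and degree one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot $K$ $1$-dominates a knot $J$ if the exterior of $K$ maps properly with
degree one onto the exterior of $J$. In that case $K$ is expected to be at
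least as complicated as $J$. We show that the unknotting number violates this
expectation: every two-bridge knot is $1$-dominated by a knot of unknotting
number one. More precisely, the least unknotting number of a knot which
$1$-dominates $J$ equals the algebraic Casson--Whitney number of $J$, and the
least untwisting number equals the Ma--Qiu index of $J$. The failure of
monotonicity remains arbitrarily large even when the map is required to have
perfect kernel on fundamental groups. However, no knot of unknotting number one
$1$-dominates a composite knot.
\end{abstract}
\maketitle

\section{Introduction}

One way to compare two knots is to map the exterior of one onto the exterior of
the other. Write $X(K)$ for the exterior of a knot $K\subset S^3$ and $G(K)$ for
its fundamental group. We say that $K$ \emph{$1$-dominates} $J$, and write
$K\geq J$, if there is a proper degree one map $X(K)\to X(J)$. Such a map induces
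an epimorphism $G(K)\to G(J)$ which takes meridians to meridians. A connected sum
$1$-dominates its summands, and a satellite $1$-dominates its pattern.

Which measures of complexity respect this order? Questions of this kind go back
to Simon \cite[Problem 1.12]{Kirby}. Boileau, Boyer, Rolfsen and Wang
\cite{BBRW} record the general belief that knot invariants should be monotone,
and collect the evidence for it. For instance, if $K\geq J$, then the genus and
the Gromov volume of $K$ are at least those of $J$, and the Alexander module of
$J$ is a summand of that of $K$.

To our knowledge, the question has remained undecided for the \emph{unknotting
number} $u$, the least number of crossing changes which trivialize a knot. The
closest earlier work is that of Suzuki \cite[Section 7]{Suzuki}, who studied
epimorphisms out of the groups of two-bridge knots of unknotting number one, and
that of Brittenham and Hermiller \cite{BH1,BH2}, who disproved the additivity of
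$u$ and found knots $J$ with $u(4_1\#J)\leq u(J)$. We answer the question in the
negative.

\begin{thm}\label{thm:twobridge}
Every nontrivial two-bridge knot is $1$-dominated by a knot of unknotting number
one. In particular, for every $n\geq1$ there are knots $K\geq J$ with $u(K)=1$
and $u(J)=n$.
\end{thm}

In fact, we determine exactly how small $u(K)$ can be when $K\geq J$. Our method
treats crossing changes together with \emph{null-homologous twists}, that is,
full twists on $2q$ parallel strands of which $q$ point each way. Following Ince
\cite{Ince}, let $tu_p(K)$ be the least number of such twists with $q\leq p$
needed to unknot $K$. Thus $tu_1=u$, while $tu=tu_\infty$ is the \emph{untwisting
number}.

The knot group gives lower bounds for these invariants. The \emph{Ma--Qiu index}
$a(J)$ is the least number of normal generators of the commutator subgroup of
$G(J)$ \cite{MQ}. The \emph{algebraic Casson--Whitney number} $a_{cw}(J)$ of
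Joseph, Klug, Ruppik and Schwartz \cite{JKRS} is the least number of relations
$[x,y]=1$, with $x$ and $y$ meridians, which make $G(J)$ abelian. It is known that
$a\leq a_{cw}\leq u$, and Ito \cite{ItoMQ} has shown that $a$ gives bounds for
many other local moves. In Subsection \ref{sub:ap} we define numbers $a_p$ with
$a_1=a_{cw}$ and $a_\infty=a$. These lower bounds are always attained by a
dominating knot:

\begin{thm}\label{thm:main}
For every knot $J$ and every $1\leq p\leq\infty$, we have
$\min_{K\geq J}tu_p(K)=a_p(J)$. In particular,
\[
\min_{K\geq J}u(K)=a_{cw}(J)\qquad\text{and}\qquad\min_{K\geq J}tu(K)=a(J).
\]
\end{thm}

Hence $a_{cw}$ is the best possible lower bound for $u$ among all invariants which
are monotone under $1$-domination.

The target need not be a knot group. Gonz\'alez-Acu\~na \cite{GA} and Johnson
\cite{Johnson} proved that if a finitely generated group $\Gamma$ is normally
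generated by $m$, then some knot group surjects onto $\Gamma$ with a meridian going
to $m$. We find the smallest unknotting number of such a knot.

\begin{thm}\label{thm:homomorph}
Let $\Gamma$ be a finitely generated group which is normally generated by $m$. The
minimum of $tu_p(K)$, over all knots $K$ with an epimorphism $G(K)\to\Gamma$ taking
a meridian to $m$, equals $a_p(\Gamma,m)$.
\end{thm}

One might suspect that Theorem \ref{thm:twobridge} only reflects a cancellation
between classical invariants, since $K$ is free to have a larger Alexander module
than $J$. To rule this out, write $K\geq_{\mathrm{perf}}J$ if there is a proper
degree one map $f\colon X(K)\to X(J)$ such that the kernel of
$f_*\colon G(K)\to G(J)$ is perfect. Kawauchi's imitations \cite{Kawauchi} are a
source of such maps. In this situation $K$ and $J$ have the same Blanchfield form.
They therefore have the same \emph{algebraic unknotting number} $u_a$, the least
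number of crossing changes leading to a knot with Alexander polynomial one.

\begin{thm}\label{thm:perfect}
For every knot $J$ and every $1\leq p\leq\infty$,
\[
\max\{a_p(J),u_a(J)\}\leq\min_{K\geq_{\mathrm{perf}}J}tu_p(K)\leq a_p(J)+u_a(J).
\]
For $p=\infty$, the minimum is also at most $\max\{a(J)+2,\,u_a(J)\}$.
\end{thm}

So the minimum is $a_p(J)$ whenever $\Delta_J=1$, and for the untwisting number it
is $u_a(J)$ whenever $u_a(J)\geq a(J)+2$. As a consequence, large gaps persist.

\begin{thm}\label{thm:perfectgap}
For every $n$ there are knots $K\geq_{\mathrm{perf}}J$, both with Alexander
polynomial one, such that $u(K)\leq4$ and $u(J)\geq n$.
\end{thm}

On the other hand, one well-known restriction on unknotting number one knots does
survive. Scharlemann \cite{Scharlemann} proved that these knots are prime, and
the same holds for the nontrivial knots below them.

\begin{thm}\label{thm:composite}
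If $K\geq J$ and $J$ is composite, then $u(K)\geq2$. In contrast, there is a knot
$K\geq T_{2,3}\#T_{2,5}$ with $tu(K)=1$.
\end{thm}

We do not decide whether $u(J\#J')\geq u(J)$ for all knots $J$ and $J'$. Our
results show that this inequality cannot be deduced merely from the existence of a
degree one map $X(J\#J')\to X(J)$.

The plan of the paper is the following. We begin by fixing notation for twists,
degree one maps and equivariant linking numbers. We then prove Theorems
\ref{thm:main} and \ref{thm:homomorph} and deduce Theorem \ref{thm:twobridge}.
After that we refine the construction to obtain perfect kernels. The last section
deals with composite knots.

\textbf{Convention.} Knots are smooth and oriented. The commutator subgroup of a
group $G$ is $G'$, and $\ncl{S}$ denotes the normal closure of $S$. We write $\mu$
for a meridian, $\nu$ for an open tubular neighborhood, and $\Lambda$ for
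$\Z[t^{\pm1}]$.

\section{Preliminaries}

\subsection{Twisting disks}

\begin{defn}
A \emph{twisting disk of width $q$} for a knot $J$ is an embedded disk
$D\subset S^3$ whose boundary misses $J$ and which meets $J$ transversely in $q$
positive and $q$ negative points. Thicken $D$ to a ball $B=D\times[-1,1]$ meeting
$J$ in vertical arcs. To \emph{twist along $D$} is to replace these arcs by a
right- or left-handed full twist.
\end{defn}

Twisting along $D$ has the same effect as $\pm1$-surgery on $\partial D$
\cite{Rolfsen}, and a twist of width one is a crossing change. In particular,
every knot can be turned into the unknot by surgery on a link of the following
kind, namely a link of crossing circles.

\begin{defn}
A framed link $L\subset X(J)$ is \emph{admissible} if it is an unlink in $S^3$, all
its framings are $\pm1$, and each component has linking number zero with $J$.
Surgery on $L$ returns $S^3$, and we write $J_L$ for the image of $J$.
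\end{defn}

\subsection{Degree one maps}

If $K\geq J$, then there is an epimorphism $G(K)\to G(J)$ taking $\mu$ to
$\mu^{\pm1}$; see \cite[Section 1]{BBRW}. Our maps all come from the following
construction of Boileau and Wang \cite{BW}, which was used for knots by Silver and
Whitten \cite{SW}.

\begin{lem}\label{lem:degree}
Let $L\subset X(J)$ be admissible, and let $\rho\colon G(J)\to\Gamma$ be an
epimorphism which kills every component of $L$. Then $\rho$ induces an epimorphism
$G(J_L)\to\Gamma$ taking $\mu$ to $\rho(\mu)$. If $\rho$ is the identity of $G(J)$,
then this epimorphism is induced by a proper degree one map.
\end{lem}

\begin{proof}
Each surgery slope is homotopic in $X(J)$ to a component of $L$. Hence the
epimorphism $\pi_1(X(J)-\nu L)\to\Gamma$ factors through $G(J_L)$. If $\rho$ is the
identity, then the inclusion $X(J)-\nu L\to X(J)$ extends over a meridian disk of
each surgery solid torus. It extends over the remaining $3$-cells because
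$\pi_2(X(J))=0$. The resulting map is the identity on the boundary, so it has
degree one.
\end{proof}

\subsection{The numbers \texorpdfstring{$a_p$}{a\_p}}\label{sub:ap}

Let $\Gamma$ be a finitely generated group which is normally generated by $m$.

\begin{defn}
A \emph{balanced tuple of width $q$} is a sequence $(x_1,\dots,x_{2q})$ with
$x_l=g_lm^{\epsilon_l}g_l^{-1}$, where $g_l\in\Gamma$, $\epsilon_l=\pm1$ and
$\sum\epsilon_l=0$. Its \emph{relations} are
\[
[x_1x_2\cdots x_{2q},\,x_l]=1\qquad(l=1,\dots,2q).
\]
Let $a_p(\Gamma,m)$ be the least number of balanced tuples of width at most $p$
whose relations make $\Gamma$ abelian. For a knot, put $a_p(J)=a_p(G(J),\mu)$.
\end{defn}

Replacing $m$ by $m^{-1}$ does not change $a_p$. If $\rho$ is an epimorphism, then
\begin{equation}\label{eq:mono}
a_p(\rho(\Gamma),\rho(m))\leq a_p(\Gamma,m).
\end{equation}

\begin{lem}\label{lem:ends}
For every knot $J$, we have $a_1(J)=a_{cw}(J)$ and $a_\infty(J)=a(J)$.
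\end{lem}

\begin{proof}
The relations of $(x_1,x_2)$ say exactly that $x_1$ and $x_2$ commute, which gives
the first equality. Let $G=G(J)$. The product of a balanced tuple lies in $G'$, and
killing it implies the relations of the tuple. Hence $a\leq a_\infty$.

Conversely, let $r_1,\dots,r_k$ normally generate $G'$. Write each $r_j$ as the
product of a balanced tuple, and append to this tuple the pairs $y,y^{-1}$ as $y$
runs through a finite generating set of meridians. The resulting relations make
every $r_j$ central. The quotient is then a central extension of $G/G'=\Z$, so it
is abelian.
\end{proof}

A twisting disk $D$ determines a balanced tuple in $G(J)$. It consists of standard
generators of $\pi_1(D-J)$, ordered so that their product is $\partial D$. The
normal closure of its relations is independent of choices, and we call them the
\emph{relations of $D$}.

Conversely, any finite list of balanced tuples in $G(J)$ comes from disjoint
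twisting disks, as follows. For each tuple take a small disk missing $J$. Represent
each entry $x_l$ by an arc from this disk to a small meridian disk of $J$. By
general position the arcs can be taken embedded and disjoint. Attach them in order,
and thicken each to a narrow band, with a half twist if this is needed to obtain
the sign $\epsilon_l$. We call such a band, together with the meridian disk at its
tip, a \emph{tongue}. The tips may be placed at any prescribed points of $J$. The
tuple is unchanged by a homotopy of the arcs in $S^3-J$ relative to their ends, or
by adding a full twist to a tongue.

\subsection{Equivariant linking matrices}\label{sub:linking}

We recall some standard facts about surgery in covering spaces. Let $H$ be either
$G(J)$ or its abelianization $\langle t\rangle$, and let $X_H$ be the cover of
$X(J)$ with deck group $H$. In both cases $H_2(X_H)=0$. Let
$L=e_1\cup\dots\cup e_s$ be an admissible link whose components are trivial in
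$H$. Choose lifts $\tilde e_i$, and let $\tilde e_i^{\,+}$ be their push-offs along
the framing. If the lifts are null-homologous, put
\[
A_{ij}=\sum_{h\in H}\lk(\tilde e_i^{\,+},h\tilde e_j)\,h\in\Z[H].
\]
The matrix $A$ is Hermitian, and its augmentation is the ordinary linking matrix of
$L$. For $H=\langle t\rangle$ we denote it by $A(t)$. Since the Alexander module
$G(J)'/G(J)''$ is annihilated by $\Delta_J$, the matrix $A(t)$ is defined over
$\Q(t)$ even when the lifts are not null-homologous. Modulo $\Lambda$, its entries
are then the Blanchfield pairings of the classes of the lifts.

Changing a crossing between $e_i$ and $e_j$, along an arc with class $h\in H$, adds
$\pm h$ to $A_{ij}$ and $\pm h^{-1}$ to $A_{ji}$ if $i\neq j$. If $i=j$ and the
framing coefficient is kept fixed, it adds $\pm(h+h^{-1}-2)$ to $A_{ii}$.

\begin{lem}\label{lem:linking}
Let $L\subset X(J)$ be admissible.
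\begin{enumerate}
\item Up to a unit of $\Lambda$, we have $\Delta_{J_L}=\Delta_J\cdot\det A(t)$.
\item If the components of $L$ are null-homotopic in $X(J)$ and the matrix $A$ is
invertible over $\Z[G(J)]$, then $J_L\geq_{\mathrm{perf}}J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the first homology of the complement of the preimage of $L$ in $X_H$.
There is an exact sequence
\[
0\to\Z[H]^s\to V\to H_1(X_H)\to0
\]
in which $\Z[H]^s$ is generated by the meridians of the $\tilde e_i$. The first
homology of the corresponding cover of $X(J_L)$ is the quotient of $V$ by the
classes $\tilde e_i^{\,+}$.

For $H=\langle t\rangle$, the matrix $A(t)$ expresses these classes in terms of the
meridians in $V\otimes\Q(t)$. So (1) follows from the multiplicativity of orders.
For $H=G(J)$ we have $H_1(X_H)=0$, so the quotient is the cokernel of $A$. This
quotient is the abelianization of the kernel of the epimorphism in Lemma
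\ref{lem:degree}, which proves (2).
\end{proof}

\section{The least unknotting number of a dominating knot}

The idea of the proof is as follows. We first twist $J$ along disks whose relations
make $G(J)$ abelian. The resulting knot $J^*$ may be very complicated, but some
admissible link unknots it. We then move this link, by an isotopy in the exterior
of $J^*$, until it is null-homotopic in the exterior of $J$. Performing the surgery
before the twists produces the knot we want.

\subsection{Comparing the two exteriors}\label{sub:compare}

Let $D_1,\dots,D_k$ be disjoint twisting disks for $J$, with disjoint thickenings
$B_1,\dots,B_k$. Let $J^*$ be obtained by twisting once along each disk, in either
direction. Let $M$ be the closure of $X(J)-\bigcup B_j$, which lies in both $X(J)$
and $X(J^*)$. Put
\[
\pi=\pi_1(M),\qquad N=\ker\big(\pi\to G(J)\big),\qquad
N^*=\ker\big(\pi\to G(J^*)\big).
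\]
The cycle $J-J^*$ is supported in the balls, so a loop in $M$ has the same linking
number with $J$ as with $J^*$. Let $P\subset\pi$ be the subgroup on which this
number vanishes. It contains $N$ and $N^*$.

\begin{lem}\label{lem:common}
Each of $X(J)$ and $X(J^*)$ is obtained from $M$ by attaching $2$-handles. The image
of $N^*$ in $G(J)$ is the normal closure of the relations of $D_1,\dots,D_k$.
\end{lem}

\begin{proof}
Consider one disk $D$, of width $q$, and let $\Sigma=D\cap X(J)$. Choose $2q-1$
disjoint arcs $\delta\subset\Sigma$, with ends on $\partial D$, which separate the
punctures from one another. The disks $\delta\times[-1,1]$ cut
$B\cap X(J)=\Sigma\times[-1,1]$ into collars of the $2q$ annuli
$B\cap\partial X(J)$. These disks are therefore the cores of the required
$2$-handles. The pair $(B,B\cap J^*)$ is homeomorphic to $(B,B\cap J)$, so the same
holds for $J^*$.

Take a base point on $\partial D\times[-1,1]$, and let $c$ be the class of
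$\partial D$. Let $x_l^-$ and $x_l^+$ be the copies of the standard generators of
$\pi_1(\Sigma)$ at the bottom and the top of $B$. By van Kampen's theorem, filling in
the vertical arcs imposes the relations $x_l^+=x_l^-$. Filling in the full twist
imposes $x_l^+=c^{\pm1}x_l^-c^{\mp1}$. In the presence of the first set of
relations, the second set says that $[c,x_l]=1$ for all $l$.
\end{proof}

We obtain the following version of the lower bounds in \cite{MQ,JKRS,ItoMQ}.

\begin{lem}\label{lem:lower}
For every knot $K$, we have $a_p(K)\leq tu_p(K)$.
\end{lem}

\begin{proof}
Suppose that $J^*$ is obtained from $J$ by twisting along one disk $D$ of width at
most $p$. By Lemma \ref{lem:common}, the quotient of $G(J)$ by the relations of $D$
is $\pi/NN^*$. This group is also a quotient of $G(J^*)$, with meridians
corresponding to meridians. So it is made abelian by $a_p(J^*)$ balanced tuples of
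width at most $p$. Lifting these to $G(J)$ shows that $a_p(J)\leq a_p(J^*)+1$. Since
$a_p$ vanishes for the unknot, the lemma follows by induction.
\end{proof}

We will move links across the $2$-handles in two ways.

\begin{lem}\label{lem:slide}
Let $Y^*$ be obtained from a connected $3$-manifold $Y$ by attaching $2$-handles, and
let $n\in\ker(\pi_1Y\to\pi_1Y^*)$. Every link in $Y^*$ can be isotoped into $Y$. Let
$L=e_1\cup\dots\cup e_s\subset Y$ be a link whose components are joined to the base
point by paths.
\begin{enumerate}
\item For each $i$, the link $L$ is isotopic in $Y^*$ to a link in $Y$ in which the
class $[e_i]\in\pi_1Y$ is replaced by $[e_i]n$ and the other classes are unchanged.
\item For each $i$, $j$ and $\gamma\in\pi_1Y$, the link $L$ is isotopic in $Y^*$ to a
link obtained from $L$ by two crossing changes between $e_i$ and $e_j$. These have
opposite signs, in either order, and follow arcs in $Y$ with classes $\gamma$ and
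$\gamma n$.
\end{enumerate}
\end{lem}

\begin{proof}
A generic link misses the cocores of the $2$-handles, which are arcs, and so can be
pushed into $Y$. The element $n$ is a product of conjugates of attaching circles and
their inverses. For each factor, push a finger of $e_i$ along the conjugating path,
avoiding the link, and then across the corresponding cocore. This proves (1).

For (2), push a piece of $e_i$ along $\gamma$ until it runs parallel to $e_j$, and
insert the trivial two-strand braid $\sigma^{\pm2}\sigma^{\mp2}$. Each of the two
factors is a clasp, that is, a band sum of $e_i$ with a meridian of $e_j$ along a
short band. Now apply the finger moves of (1) to the second band.
\end{proof}

\subsection{Realizing the lower bound}

\begin{prop}\label{prop:realize}
Let $\rho\colon G(J)\to\Gamma$ be an epimorphism. Let $D_1,\dots,D_k$ be disjoint
twisting disks for $J$ such that the images of their relations make $\Gamma$ abelian,
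and choose a direction of twisting for each disk. Then there is an admissible link
$L\subset M$ such that
\begin{enumerate}
\item $\rho$ kills every component of $L$;
\item twisting $J_L$ along $D_1,\dots,D_k$ gives the unknot.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Subsection \ref{sub:compare}. Choose an admissible link
$L\subset X(J^*)$ such that $J^*_L$ is the unknot, and isotope it into $M$. Let
$\bar\rho$ be the composition $\pi\to G(J)\to\Gamma$. Each class $[e_i]$ lies in $P$,
so $\bar\rho([e_i])\in\Gamma'$. By Lemma \ref{lem:common} and our hypothesis, the
group $\Gamma/\bar\rho(N^*)$ is abelian. Hence $\Gamma'\subset\bar\rho(N^*)$, and we
can choose $n_i\in N^*$ with
\[
\bar\rho([e_i]\,n_i)=1.
\]
Apply Lemma \ref{lem:slide}(1) to each component, with $Y=M$ and $Y^*=X(J^*)$, and
call the new link $L$ again. It satisfies (1).

We have changed $L$ only by an isotopy in $X(J^*)\subset S^3$. So $L$ is still a
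$\pm1$-framed unlink, and $J^*_L$ is still the unknot. The classes of its components
lie in $P$, so $L$ is admissible for $J$ as well. Finally, $L$ misses the balls $B_j$.
Thus the $D_j$ survive the surgery as twisting disks for $J_L$, of the same widths,
and twisting along them turns $J_L$ into $J^*_L$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:homomorph}]
Suppose that $G(K)$ surjects onto $\Gamma$ with $\mu$ going to $m^{\pm1}$. By
\eqref{eq:mono} and Lemma \ref{lem:lower},
\[
a_p(\Gamma,m)\leq a_p(K)\leq tu_p(K).
\]
This gives the lower bound in both theorems.

For the upper bound, choose an epimorphism $\rho\colon G(J)\to\Gamma$ with
$\rho(\mu)=m$. For Theorem \ref{thm:main} we take the identity of $G(J)$, and for
Theorem \ref{thm:homomorph} we take one provided by \cite{GA,Johnson}. Choose
$k=a_p(\Gamma,m)$ balanced tuples of width at most $p$ whose relations make $\Gamma$
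abelian. Lift them to $G(J)$ and realize the lifts by disjoint twisting disks. Let
$L$ be given by Proposition \ref{prop:realize}, and put $K=J_L$. Then
$tu_p(K)\leq k$. By Lemma \ref{lem:degree}, the group $G(K)$ surjects onto $\Gamma$ as
required, and $K\geq J$ when $\rho$ is the identity.
\end{proof}

\begin{note*}
The directions of the $k$ twists were arbitrary. So the signs in the unknotting
sequence for $K$ can be prescribed, whatever the signature of $J$ may be.
\end{note*}

\section{Unknotting number is not monotone}

To apply Theorem \ref{thm:main} we need an upper bound for $a_{cw}$.

\begin{lem}\label{lem:bridge}
If $G(J)$ is generated by $b$ meridians, for instance if $J$ has bridge number $b$,
then $a_{cw}(J)\leq b-1$.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_b$ be the generators. The relations $[y_1,y_i]=1$ for
$i=2,\dots,b$ make $y_1$ central. All the $y_i$ are conjugate to $y_1$, so the
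quotient is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twobridge}]
A nontrivial two-bridge knot $J$ has nonabelian group, so $a_{cw}(J)=1$ by Lemma
\ref{lem:bridge}. Theorem \ref{thm:main} gives a knot $K\geq J$ with $u(K)=1$. For the
last statement take the torus knot $J=T_{2,2n+1}$. It can be unknotted by $n$
crossing changes and has signature $\pm2n$, so $u(J)=n$.
\end{proof}

We will need the following two results, here and in the next section.

\begin{thm}\label{thm:algebraic}
Let $K$ be a knot.
\begin{enumerate}
\item \cite{BF} The number $u_a(K)$ depends only on the isometry class of the
Blanchfield form of $K$.
\item \cite[Theorem 1.1]{Ince} The least number of null-homologous twists which turn
$K$ into a knot with Alexander polynomial one is $u_a(K)$. In particular,
$tu(K)\geq u_a(K)$.
\end{enumerate}
\end{thm}

Since $u_a$ is at least half the absolute value of the signature, the knot
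$J=T_{2,2n+1}$ has $tu_p(J)=n$ for every $p$. The examples above therefore show that
none of the invariants $tu_p$ is monotone under $1$-domination.

\section{Arbitrarily large gaps for maps with perfect kernel}

\subsection{Controlling the kernel}

We first show that the kernel can be made perfect as soon as the twists make the
Alexander polynomial trivial.

\begin{prop}\label{prop:perfect}
Let $D_1,\dots,D_k$ be disjoint twisting disks for $J$, of width at most $p$, whose
relations make $G(J)$ abelian. Suppose that twisting along them, in suitable
directions, gives a knot $J^*$ with $\Delta_{J^*}=1$. Then there is a knot
$K\geq_{\mathrm{perf}}J$ with $tu_p(K)\leq k$.
\end{prop}

\begin{proof}
Write $G=G(J)$ and keep the notation of Subsection \ref{sub:compare}. Both $P$ and
$N^*$ map onto $G'$, the latter by Lemma \ref{lem:common}. Start with an admissible
link $L\subset M$ such that $J^*_L$ is the unknot. We will change $L$ only by isotopies
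in $X(J^*)$ which end in $M$. As in Proposition \ref{prop:realize}, this guarantees
that $L$ stays admissible and that $tu_p(J_L)\leq k$.

\emph{Step 1. We arrange that every $[e_i]$ lies in $N\cap[P,P]$.} The group
$P/N^*=G(J^*)'$ is perfect, because $\Delta_{J^*}=1$. Hence $P=[P,P]N^*$, and by Lemma
\ref{lem:slide}(1) we may assume that $[e_i]\in[P,P]$. The image of $[e_i]$ in $G$ now
lies in $G''$. The subgroup $[N^*,N^*]$ maps onto $G''$ and is contained in
$N^*\cap[P,P]$. A second application of Lemma \ref{lem:slide}(1), with
$n\in[N^*,N^*]$, completes the step.

The components of $L$ are now null-homotopic in $X(J)$. Let $A$ be the linking matrix
of $L$ over $\Z[G]$. Its image under $\Z[G]\to\Lambda$ is the linking matrix $A(t)$ in
the infinite cyclic cover of $X(J)$.

\emph{Step 2. The matrix $A(t)$ is invertible over $\Lambda$.} Let $\widetilde M$ be the
cover of $M$ with fundamental group $P$. It lies in the infinite cyclic covers of both
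$X(J)$ and $X(J^*)$. By Step 1 the lifts of the $e_i$ bound $2$-chains in
$\widetilde M$, so their linking numbers can be computed there. Thus $A(t)$ is also the
linking matrix of $L$ in the infinite cyclic cover of $X(J^*)$. Both $J^*$ and $J^*_L$
have Alexander polynomial one, so $\det A(t)$ is a unit by Lemma \ref{lem:linking}(1).

\emph{Step 3. We make $A$ invertible over $\Z[G]$.} Substituting $\mu$ for $t$ gives an
invertible Hermitian matrix $A(\mu)$ over $\Z[G]$. The difference $A-A(\mu)$ is
Hermitian and vanishes in $\Lambda$. Each off-diagonal entry is therefore an integer
combination of elements
\[
g-h\qquad\text{with } g^{-1}h\in G'.
\]
Since $G$ is torsion-free, $g\neq g^{-1}$ whenever $g\neq1$. So each diagonal entry is
an integer combination of elements
\[
(g+g^{-1})-(h+h^{-1})\qquad\text{with } g^{-1}h\in G'.
\]
In both cases $h$ may be taken to be the power of $\mu$ homologous to $g$.

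Given such $g$ and $h$, choose $\gamma\in\pi$ mapping to $g$ and $n\in N^*$ mapping to
$g^{-1}h$. The move of Lemma \ref{lem:slide}(2) is a homotopy in $M$, so the components
stay null-homotopic in $X(J)$. If $i\neq j$, it adds $\pm(g-h)$ to $A_{ij}$ and the
conjugate element to $A_{ji}$. If $i=j$, it adds $\pm(g+g^{-1}-h-h^{-1})$ to $A_{ii}$.
No other entry changes. After finitely many such moves the linking matrix is $A(\mu)$.

By Lemma \ref{lem:linking}(2), the knot $K=J_L$ satisfies $K\geq_{\mathrm{perf}}J$.
\end{proof}

\subsection{Choosing the disks}

We now give two ways of finding disks to which Proposition \ref{prop:perfect} applies.
The first works for any width.

\begin{lem}\label{lem:sum}
There are $a_p(J)+u_a(J)$ disks satisfying the hypotheses of Proposition
\ref{prop:perfect}.
\end{lem}

\begin{proof}
Choose $u_a(J)$ disjoint twisting disks of width one which turn $J$ into a knot $J_1$
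with $\Delta_{J_1}=1$. Let $Y$ be the part of $X(J)$ outside their thickenings. Choose
$k=a_p(J)$ balanced tuples of width at most $p$ whose relations make $G(J)$ abelian. As
$\pi_1(Y)\to G(J)$ is onto, we can realize them by disks $F_1,\dots,F_k$ made of tongues
and missing the thickenings. We place the tips of the tongues of $F_i$ on an arc
$I_i\subset J$, where the $I_i$ are disjoint from each other and from the thickenings.

The $F_i$ are also twisting disks for $J_1$. Let $c_i=\partial F_i$, and let
$Z=(Z_{ij})$ be the matrix of equivariant linking numbers of the $c_i$ in the infinite
cyclic cover of $X(J_1)$, computed with the zero framings. Its entries lie in $\Lambda$,
because $\Delta_{J_1}=1$. It suffices to make $Z=0$ without changing the tuples. Indeed,
the linking matrix for framings $\pm1$ is then diagonal with entries $\pm1$. By Lemma
\ref{lem:linking}(1), twisting $J_1$ along the $F_i$ then gives a knot with Alexander
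polynomial one.

Put $z=(1-t)(1-t^{-1})$. We claim that $z$ divides every $Z_{ij}$. Join oppositely
oriented punctures of $F_i$ by nested tubes along $I_i$. This gives pairwise disjoint
oriented surfaces $S_i\subset X(J_1)$ with $\partial S_i=c_i$. Let $\widetilde S_i$ be
the preimage of $S_i$ in the infinite cyclic cover. The sequence
\[
H_1(\widetilde S_i)\xrightarrow{\,1-t\,}H_1(\widetilde S_i)\to H_1(S_i)
\]
is exact and $c_i$ bounds in $S_i$. So $[\tilde c_i]=(1-t)y_i$ for some
$y_i\in H_1(\widetilde S_i)$. The same holds for the zero-framed push-off of $c_i$ in a
parallel copy of $S_i$. All these surfaces are disjoint, so the claim follows from the
sesquilinearity of equivariant linking numbers.

Along a tongue of $F_i$ with core $\gamma$, the curve $\tilde c_i$ runs out along a lift
$\tilde\gamma$ and back along $t^{\pm1}\tilde\gamma$. Passing a tongue of $F_i$ through a
tongue of $F_j$ consists of four crossing changes between $c_i$ and $c_j$. By Subsection
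\ref{sub:linking}, it adds $\pm t^nz$ to $Z_{ij}$ if $i\neq j$, and it adds
$\pm(t^n+t^{-n})z$ to $Z_{ii}$ if $i=j$. We obtain any sign and any $n$ by choosing
suitably the path in $Y$ along which one tongue is pushed to the other. Adding a full
twist to a tongue of $F_i$ changes one crossing between its two sides, and adds $\pm z$
to $Z_{ii}$. These moves preserve the tuples, and together they add to $Z$ any Hermitian
matrix divisible by $z$. So we can reach $Z=0$.
\end{proof}

When the width is unrestricted, the same disks can serve both purposes. For this we use a
stable range argument.

\begin{lem}\label{lem:range}
Let $R$ be a commutative Noetherian ring of Krull dimension at most one, and let $W$ be an
$R$-module generated by $\beta_1,\dots,\beta_a$. If $k\geq a+2$, then every generating
tuple $(\alpha_1,\dots,\alpha_k)$ of $W$ can be changed into
$(\beta_1,\dots,\beta_a,0,\dots,0)$ by repeatedly adding a multiple of one entry to
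another.
\end{lem}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Let $a\geq1$, and let $Q$ be the
kernel of the map $R^k\to W$ defined by the $\alpha_i$. For each maximal ideal
$\mathfrak m$, the image of $Q$ in $(R/\mathfrak m)^k$ has dimension at least $k-a\geq2$.
The rows $r\in R^k$ which map to $\beta_1$ form a coset of $Q$. We claim that this coset
contains a unimodular row.

Choose a finite set $S_0$ of maximal ideals such that every minimal prime lies in one of
them. A closed subset of $\operatorname{Spec}R$ which misses $S_0$ is then a finite set of
maximal ideals. By the Chinese remainder theorem, there is a row $r$ in the coset which is
nonzero at each point of $S_0$. Its zero set $S_1$ is finite. Next choose $v\in Q$ which is
linearly independent of $r$ at each point of $S_0$ and nonzero at each point of $S_1$. The
set $S_2\supset S_1$ on which $r$ and $v$ are dependent is finite. Choose $f\in R$ equal to
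$1$ on $S_1$ and to $0$ on $S_2-S_1$. Then $r+fv$ vanishes nowhere, which proves the claim.

Since $k\geq3\geq\dim R+2$, every unimodular row of length $k$ is the first row of a product
of elementary matrices \cite{Bass}. So we may assume that $\alpha_1=\beta_1$. Apply the
inductive hypothesis to $(\alpha_2,\dots,\alpha_k)$ in $W/R\beta_1$, and then correct these
entries by multiples of $\alpha_1$.
\end{proof}

\begin{lem}\label{lem:max}
For $p=\infty$, there are $k=\max\{a(J)+2,u_a(J)\}$ disks satisfying the hypotheses of
Proposition \ref{prop:perfect}.
\end{lem}

\begin{proof}
If $\Delta_J=1$, this follows from Lemma \ref{lem:sum} after adding two nugatory crossing
disks. So assume that $\Delta_J\neq1$, and write $G=G(J)$. Let $C$ be an admissible link
with $k$ components such that $\Delta_{J_C}=1$. We can take $u_a(J)$ crossing circles
together with split unknots. The classes $\alpha_1,\dots,\alpha_k$ of the components
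generate the Alexander module $W=G'/G''$, because $W/(\alpha_1,\dots,\alpha_k)$ is a
quotient of the Alexander module of $J_C$.

Let $r_1,\dots,r_a$ normally generate $G'$, where $a=a(J)$. Their images generate $W$, which
is a module over the one-dimensional ring $\Lambda/(\Delta_J)$. By Lemma \ref{lem:range},
elementary operations take the image of $(r_1,\dots,r_a,1,\dots,1)$ to
$(\alpha_1,\dots,\alpha_k)$. These operations lift to sequences of substitutions
$r_i\mapsto r_i\,\mu^nr_j^{\pm1}\mu^{-n}$ with $i\neq j$, which preserve the normal closure.
Hence the $\alpha_i$ lift to normal generators $s_1,\dots,s_k$ of $G'$.

Represent the $s_i$ by a link $C'\subset X(J)$. After crossing changes it is an unlink in
$S^3$, and we give it the framings of $C$. The matrices $A(t)$ of $C$ and $C'$ agree modulo
$\Lambda$, since the components have the same classes in $W$. They also agree at $t=1$. Their
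difference therefore has off-diagonal entries spanned by the elements $t^n-1$, and diagonal
entries spanned by the elements $t^n+t^{-n}-2$.

We remove this difference using Lemma \ref{lem:slide}(2). Here $Y=X(J)$, and $Y^*\subset S^3$
is the ball obtained by attaching a $2$-handle along a meridian. The moves preserve the
classes $s_i$ and keep $C'$ an unlink. Lemma \ref{lem:linking}(1) now gives
$\Delta_{J_{C'}}=\Delta_{J_C}=1$.

Finally, span $C'$ by disjoint disks transverse to $J$. Push fingers from the interior of each
disk across $J$, avoiding the disks, until the meridians of its punctures generate $G$. The
relations of these disks make every $s_i$ central. As in Lemma \ref{lem:ends}, they make $G$
abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
The upper bounds follow from Proposition \ref{prop:perfect} and Lemmas \ref{lem:sum} and
\ref{lem:max}. Now suppose that $K\geq_{\mathrm{perf}}J$ by way of $f$. Theorem \ref{thm:main}
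gives $tu_p(K)\geq a_p(J)$. The kernel of $f_*$ is perfect, so it lies in $G(K)''$, and $f$
induces an isomorphism of Alexander modules. Since $f$ has degree one, this isomorphism is an
isometry of Blanchfield forms by the naturality of Poincar\'e duality. By Theorem
\ref{thm:algebraic},
\[
tu_p(K)\geq tu(K)\geq u_a(K)=u_a(J).\qedhere
\]
\end{proof}

\subsection{Knots with Alexander polynomial one}

To prove Theorem \ref{thm:perfectgap}, we need knots with Alexander polynomial one, bounded
bridge number and large unknotting number. Let $\omega$ denote the fractional Dehn twist
coefficient on the braid group $B_b$. It is a quasimorphism, and it is unbounded on any set of
braids which is unbounded in the Dehornoy order. We use three known results.

\begin{thm}\label{thm:braids}\leavevmode
\begin{enumerate}
\item \cite{Bigelow} The Burau representation of $B_5$ has nontrivial kernel.
\item \cite{ItoKernel} Every nontrivial normal subgroup of $B_b$ is unbounded in the Dehornoy
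order.
\item \cite{Feller} If $\beta\in B_b$ closes to a knot of smooth slice genus $g_4$, then
$|\omega(\beta)|\leq2g_4+b$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:perfectgap}]
For $\beta$ in the kernel of the Burau representation of $B_5$, let $J_\beta$ be the closure of
$\beta\sigma_1\sigma_2\sigma_3\sigma_4$. This braid has the same Burau matrix, and hence the same
permutation, as $\sigma_1\sigma_2\sigma_3\sigma_4$, whose closure is the unknot. So $J_\beta$ is a
knot with Alexander polynomial one. By parts (1) and (2) of Theorem \ref{thm:braids}, the numbers
$\omega(\beta\sigma_1\sigma_2\sigma_3\sigma_4)$ are unbounded. By part (3), we can choose $\beta$
so that $u(J_\beta)\geq g_4(J_\beta)\geq n$.

On the other hand, $u_a(J_\beta)=0$, and $a_{cw}(J_\beta)\leq4$ by Lemma \ref{lem:bridge}. Theorem
\ref{thm:perfect} gives a knot $K\geq_{\mathrm{perf}}J_\beta$ with $u(K)\leq4$. It has the same
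Alexander module as $J_\beta$, so $\Delta_K=1$.
\end{proof}

\section{Unknotting number one knots do not dominate composite knots}

By Theorem \ref{thm:main}, the first assertion of Theorem \ref{thm:composite} is a statement about
knot groups.

\begin{prop}\label{prop:composite}
If $J_1$ and $J_2$ are nontrivial knots, then $a_{cw}(J_1\#J_2)\geq2$.
\end{prop}

For summands whose determinants differ from one, this is due to Joseph, Klug, Ruppik and Schwartz
\cite{JKRS}. As they do, we rely on the trace argument of Fine, Howie and Rosenberger \cite{FHR};
see also Boyer \cite{Boyer}. The following theorem of Zentner removes the assumption on the
determinants.

\begin{thm}\label{thm:zentner}\cite{Zentner}
The fundamental group of every integral homology $3$-sphere other than $S^3$ has an irreducible
representation in $SL_2(\C)$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:composite}]
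Let $G=G(J_1\#J_2)$, and suppose that $G/\ncl{[x,y]}$ is abelian for some meridians $x$ and $y$.
Let $H_i$ be the fundamental group of the double branched cover of $J_i$. Then
\[
G/\ncl{\mu^2}=(H_1*H_2)\rtimes\langle x\rangle,
\]
where $x$ has order two. In this group the element $w=xy$ lies in $H_1*H_2$ and satisfies
$[x,y]=w^2$ and $xwx^{-1}=w^{-1}$. Hence the normal closure of $w^2$ in the whole group equals its
normal closure in $H_1*H_2$. By assumption the quotient of the whole group by $w^2$ is abelian, so
it has order two. Therefore
\begin{equation}\label{eq:trivial}
(H_1*H_2)/\ncl{w^2}=1.
\end{equation}

The double branched cover of $J_i$ is not $S^3$ \cite{Waldhausen}. So $H_i$ has a nontrivial quotient
$\bar H_i\subset PSL_2(\C)$. We take a cyclic quotient if the cover has nontrivial first homology, and
we use Theorem \ref{thm:zentner} otherwise. Equation \eqref{eq:trivial} remains true in
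$\bar H_1*\bar H_2$. The image of $w$ is not conjugate into one factor, since the other factor would
then survive. After conjugation it therefore has the form $g_1h_1\cdots g_nh_n$, with $n\geq1$,
$1\neq g_l\in\bar H_1$ and $1\neq h_l\in\bar H_2$.

Conjugate $\bar H_1$ and $\bar H_2$ so that none of these finitely many elements fixes
$\infty\in\C P^1$, and lift the elements to $SL_2(\C)$. Their lower left entries $(g_l)_{21}$ and
$(h_l)_{21}$ are then nonzero. For $\zeta\in\C$ let
$T_\zeta=\left(\begin{smallmatrix}1&\zeta\\0&1\end{smallmatrix}\right)$. The function
\[
\zeta\mapsto\operatorname{tr}\big(g_1T_\zeta h_1T_\zeta^{-1}\cdots g_nT_\zeta h_nT_\zeta^{-1}\big)
\]
is a polynomial of degree $2n$, with leading coefficient $(-1)^n\prod_l(g_l)_{21}(h_l)_{21}$. Let
$\zeta$ be a root. The inclusion of $\bar H_1$ and the conjugate by $T_\zeta$ of the inclusion of
$\bar H_2$ define a nontrivial homomorphism $\bar H_1*\bar H_2\to PSL_2(\C)$. It sends $w$ to an element
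of trace zero, which has order two. This contradicts \eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:composite}]
If $K\geq J$ and $J$ is composite, then $u(K)\geq a_{cw}(J)\geq2$ by Theorem \ref{thm:main} and
Proposition \ref{prop:composite}. For the second assertion, the group of $J=T_{2,3}\#T_{2,5}$ is
generated by three meridians:
\[
G(J)=\langle x,y,v\mid xyx=yxy,\ xvxvx=vxvxv\rangle.
\]
Kill the element $yv^{-1}$ of the commutator subgroup. The second relation becomes $(xyx)yx=(yxy)xy$,
and together with the first it gives $yx=xy$. Hence $a(J)=1$, and Theorem \ref{thm:main} provides a knot
$K\geq J$ with $tu(K)=1$.
\end{proof}

\end{document}
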